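\documentclass{amsbook}
\usepackage{amssymb}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\symn}{\mathfrak{S}_n}
\newcommand{\hypn}{\mathfrak{B}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\fdes}{fdes}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}

\title{Abundance and Rigidity of Descent Statistics That Induce Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

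\frontmatter

\begin{abstract}
A descent statistic induces an algebra if the sums of its classes span a subalgebra of the group algebra. We prove that the number of such statistics on the symmetric group $\symn$, and on the hyperoctahedral group $\hypn$, is $2^{2^{n+O(\sqrt n)}}$. On $\symn$, doubly exponentially many of them give algebras spanned by orthogonal idempotents, which we write down.

Refinements of the descent number behave very differently. Suppose that such a refinement induces an algebra and is not constant on the permutations with one descent. On $\symn$ it must be the descent set or the descent set up to reversal. On $\hypn$ it must refine the flag descent number. We also show that the flag descent algebra is the only algebra strictly between the type~$B$ Eulerian algebra and Solomon's algebra that comes from assigning weights to the descent positions.
\end{abstract}

\maketitle

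\chapter*{Preface}

Solomon \cite{Solomon} discovered in 1976 that the sums of the descent classes of a finite Coxeter group span an algebra. Several coarser statistics have since been found to share this property. They include the descent number in types $A$ and $B$ \cite{Loday,BB}, the peak set and the peak number \cite{Nyman,ABN,Schocker}, and statistics built from alternating runs \cite{DR,JP}. Moynihan \cite{Moynihan} used barred $P$-partitions to treat many descent numbers by one method, among them the flag descent number of Adin, Brenti, and Roichman \cite{ABR}; see also \cite[Section~6]{ABN}. He also recorded several failures. For instance, the pair $(\des,\maj)$ does not induce an algebra when $n=5$.

Behind these examples lies a general question: which descent statistics induce algebras? The examples above make it natural to hope for a short list. Chapter~\ref{ch:many} shows that there is none. If $a_n$ is the number of descent statistics on $\symn$ that induce algebras, then
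\[
n-5\sqrt n\le \log_2\log_2 a_n\le n+\log_2 n \qquad (n\ge 64),
\]
where the upper bound counts all descent statistics. The same estimate holds for $\hypn$. The count on $\symn$ remains doubly exponential if we require the algebra to be spanned by orthogonal idempotents, as the Eulerian algebra is.

Chapter~\ref{ch:few} explains why this abundance does not appear when one refines the descent number by a statistic such as the major index. We classify the refinements of $\des$ that induce algebras and distinguish two of the descent sets $\{1\},\dots,\{n-1\}$. This determines which pairs $(\des,\sum_{i\in\Des}\omega_i)$ induce algebras, for arbitrary weights $\omega_i$ in an abelian group. On $\symn$ with $n\ge5$, only the descent number and the descent set occur. On $\hypn$ the only further possibility is the flag descent number.

Two questions are not settled here. For algebras spanned by orthogonal idempotents we obtain the exponent $n/3$ in place of $n$, and we do not know the true value. We also do not classify the refinements of $\des$ that are constant on $\{1\},\dots,\{n-1\}$ but distinguish larger sets.

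\tableofcontents

\mainmatter

\chapter{Abundance}\label{ch:many}

Garsia and Reutenauer \cite{GR} described the multiplication in Solomon's algebra through products of Lie elements. Both constructions in this chapter are guided by that description, although the proofs use only shuffles of words.

Section~\ref{sec:setup} fixes notation. In Section~\ref{sec:sparse} we construct algebras spanned by orthogonal idempotents. In Section~\ref{sec:maj} we construct a larger family from the major index modulo a prime, and in Section~\ref{sec:count} we count its members.

\section{Descent statistics and shuffles}\label{sec:setup}

Write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. Let $W$ be $\symn$ or $\hypn$. The set $P$ of \emph{positions} is $[n-1]$ for $\symn$ and $[0,n-1]$ for $\hypn$. With the convention $\pi(0)=0$, put
\[
\Des(\pi)=\{i\in P:\pi(i)>\pi(i+1)\},\qquad \des(\pi)=|\Des(\pi)|.
\]
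A \emph{descent statistic} is a function on $W$ that depends only on the descent set. We identify two statistics if they have the same classes.

We identify $\sum_\pi f(\pi)\pi\in\Q W$ with the function $f$. The product of the group algebra becomes
\[
(f*g)(\pi)=\sum_{\sigma\tau=\pi}f(\sigma)g(\tau),
\]
and juxtaposition $fg$ always denotes the pointwise product. Let $\A(\st)$ be the space of functions that are constant on the classes of $\st$. It is closed under pointwise products. As in \cite{Moynihan}, we say that $\st$ \emph{induces an algebra} if $\A(\st)$ is closed under $*$. The algebra need not contain the identity permutation $\id$. This is a minor matter, since making $\id$ a class by itself replaces $\A(\st)$ by the algebra $\A(\st)+\Q\,\id$.

Let $\eps_i(\pi)$ be $-1$ if $i\in\Des(\pi)$ and $1$ otherwise. For $I\subseteq P$, let $x_I$ be the indicator function of the condition $\Des(\pi)\subseteq I$. For each $Z\subseteq P$, the $x_I$ with $I\supseteq Z$ form a basis for the functions of $\Des(\pi)\setminus Z$.

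A function $f$ of the descents in positions $1,\dots,n-1$ can be evaluated on any word of $n$ distinct integers. If $u_1,\dots,u_r$ are words on disjoint sets of letters with total length $n$, we write $\Sh(u_1,\dots,u_r)$ for their set of shuffles and put
\[
f[u_1,\dots,u_r]=\sum_{w\in\Sh(u_1,\dots,u_r)}f(w).
\]
The next lemma is standard.

\begin{lem}\label{lem:shuffle}
Let $\pi\in\symn$, and cut $\pi$ at the positions of $I$ into words $u_1,\dots,u_r$. Then $(f*x_I)(\pi)=f[u_1,\dots,u_r]$.
\end{lem}

\begin{proof}
We have $\Des(\tau)\subseteq I$ exactly when $\tau^{-1}$ is a shuffle of the words obtained by cutting $12\cdots n$ at $I$. As $\tau$ ranges over these permutations, $\pi\tau^{-1}$ ranges over $\Sh(u_1,\dots,u_r)$.
\end{proof}

\section{Orthogonal idempotents}\label{sec:sparse}

In this section $W=\symn$. Call $M\subseteq[n-1]$ \emph{sparse} if it contains no two consecutive integers, and put $\eps_M=\prod_{i\in M}\eps_i$. Let $\gamma_j=2^j\,j!\,(n-2j)!$.

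\begin{lem}\label{lem:sparse}
Let $M$ and $M'$ be sparse. Then $\eps_M*\eps_{M'}=\gamma_j\,\eps_{M'}$ if $|M|=|M'|=j$, and $\eps_M*\eps_{M'}=0$ if $|M|\ne|M'|$.
\end{lem}

\begin{proof}
The value of the product at $\pi$ is $\sum_{\rho}\eps_M(\pi\rho)\,\eps_{M'}(\rho^{-1})$. Note that $\eps_i(\rho^{-1})=1$ exactly when $i$ precedes $i+1$ in the word $\rho$. Call the disjoint sets $\{i,i+1\}$ with $i\in M'$ \emph{couples}.

Suppose that $\{\rho(m),\rho(m+1)\}$ is not a couple for some $m\in M$. Exchange these two letters for the least such $m$. This negates $\eps_M(\pi\rho)$ and preserves $\eps_{M'}(\rho^{-1})$, so these terms cancel in pairs.

Among the remaining terms, suppose that some couple is not of the form $\{\rho(m),\rho(m+1)\}$ with $m\in M$. Exchange the two letters of the least such couple. This preserves $\eps_M(\pi\rho)$ and negates $\eps_{M'}(\rho^{-1})$, so these terms cancel too.

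Each surviving $\rho$ determines a bijection from $M$ to $M'$. If $m$ corresponds to $i$, then $\eps_m(\pi\rho)\eps_i(\rho^{-1})=\eps_i(\pi)$, whichever way the couple is ordered. Hence every surviving term equals $\eps_{M'}(\pi)$. When $|M|=|M'|=j$ there are $\gamma_j$ of them.
\end{proof}

Call a function \emph{pure of degree $j$} if it is a linear combination of the $\eps_M$ with $M$ sparse and $|M|=j$. The sum of its coefficients is its value at $\id$. So for pure $f$ and $g$, Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:pure}
f*g=\begin{cases}\gamma_j\,f(\id)\,g&\text{if $f$ and $g$ both have degree $j$,}\\ 0&\text{if their degrees differ.}\end{cases}
\end{equation}

\begin{prop}\label{prop:pure}
If $\A(\st)$ is spanned by pure functions, then $\st$ induces an algebra. If it is spanned by pure functions $g_j$ of distinct degrees $j$ with $g_j(\id)\neq0$, then the elements $g_j/(\gamma_jg_j(\id))$ form a basis of orthogonal idempotents.
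\end{prop}

\begin{proof}
Both statements follow from \eqref{eq:pure}.
\end{proof}

\begin{ex}
Let $m=\lfloor n/2\rfloor$. The descents of $\pi$ in odd positions describe a vertex of the $m$-dimensional cube. Among functions on this cube, those that are pure of degree $j$ form the eigenspace of the adjacency operator with eigenvalue $m-2j$. A partition of the cube is \emph{equitable} if the functions constant on its classes form an invariant subspace for that operator. Thus every equitable partition of the cube induces a subalgebra of Solomon's algebra. For instance, distance to the binary Golay code of length $23$ induces a four-dimensional algebra on $\mathfrak S_{46}$.
\end{ex}

Vasil'ev \cite{Vasilev} built doubly exponentially many perfect codes by inserting an arbitrary Boolean function into a fixed construction. The same idea produces pure functions with values $\pm1$.

Fix integers $0\le k<r$ with $3r+2k\le n$. For any function $h:\{\pm1\}^r\to\{\pm1\}$, define
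\[
f_h=h(\eps_1\eps_2,\ \eps_4\eps_5,\ \dots,\ \eps_{3r-2}\eps_{3r-1})\cdot\eps_1\eps_4\cdots\eps_{3r-2}.
\]
Let $d(\pi)$ be the number of descents of $\pi$ in the $k$ positions $3r+1,3r+3,\dots,3r+2k-1$.

\begin{thm}\label{thm:semisimple}
For every $h$, the statistic $(f_h,d)$ induces an algebra with a basis of $2k+2$ orthogonal idempotents. This gives $2^{2^r-1}$ different statistics. In particular, for $n\ge3$ at least $2^{2^{\lfloor n/3\rfloor}-1}$ descent statistics on $\symn$ induce commutative semisimple algebras.
\end{thm}

\begin{proof}
For $\eta=\pm1$, the function $(\eps_i+\eta\eps_{i+1})/2$ equals $\eps_i$ where $\eps_i\eps_{i+1}=\eta$ and vanishes elsewhere. Therefore
\[
f_h=\sum_{\eta\in\{\pm1\}^r}h(\eta)\prod_{i=1}^r\frac{\eps_{3i-2}+\eta_i\,\eps_{3i-1}}2 ,
\]
which is pure of degree $r$.

Let $e_j$ be the $j$th elementary symmetric polynomial in $\eps_{3r+1},\eps_{3r+3},\dots,\eps_{3r+2k-1}$. The functions of $d$ are spanned by $e_0,\dots,e_k$. Since $f_h=\pm1$, the space $\A(f_h,d)$ is spanned by the $e_j$ and the $f_he_j$. These are pure of the distinct degrees $0,\dots,k$ and $r,\dots,r+k$, and their values at $\id$ are $\pm\binom kj$. Proposition~\ref{prop:pure} now applies.

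Every subset of $[n-1]$ is a descent set, so the classes of $(f_h,d)$ determine $h$ up to sign. This gives the count. For the last statement take $k=0$ and $r=\lfloor n/3\rfloor$.
\end{proof}

\begin{ex}
Let $n=6$, $r=2$, and $k=0$, and let $h$ be negative only at $(-1,-1)$. Then
\[
f_h=\tfrac12(\eps_1\eps_4+\eps_1\eps_5+\eps_2\eps_4-\eps_2\eps_5)
\]
and $f_h*f_h=16f_h$. Each of the class sums $C_\pm=(1\pm f_h)/2$ has $360$ terms, and $C_+*C_+=184\,C_++176\,C_-$.
\end{ex}

\section{The major index modulo a prime}\label{sec:maj}

The arbitrary function $h$ in Theorem~\ref{thm:semisimple} has about $n/3$ arguments. By allowing nilpotent elements we can give it nearly $n$ arguments.

Fix an odd prime $p$ with $2p+2<n$. The \emph{residue} of a word $u$ of length $p$ is the number $a(u)\in[0,p-1]$ congruent modulo $p$ to $\maj(u)$, the sum of the descent positions of $u$. Call a function $\lambda$ on $[0,p-1]$ \emph{balanced} if its values sum to zero. We abbreviate $\lambda(a(u))$ to $\lambda(u)$. The following known fact is a form of the Lie property of Klyachko's idempotent \cite{Klyachko}.

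\begin{lem}\label{lem:kly}
Let $\lambda$ be balanced, and let $v_1,\dots,v_r$ have total length $p$. If at least two of these words are nonempty, then $\lambda[v_1,\dots,v_r]=0$.
\end{lem}

\begin{proof}
The set of shuffles is a disjoint union of sets $\Sh(u,v)$ with $u$ and $v$ nonempty. Stanley's shuffle formula \cite{Stanley} states that
\[
\sum_{w\in\Sh(u,v)}q^{\maj(w)}=q^{\maj(u)+\maj(v)}\genfrac[]{0pt}{}{|u|+|v|}{|u|}_q .
\]
Since $|u|+|v|=p$ is prime, the right side vanishes at every $p$th root of unity other than $1$. So all residues occur equally often in $\Sh(u,v)$.
\end{proof}

For a word $w$ of length $n$, let $a_1$ and $a_2$ be the residues of $w(1)\cdots w(p)$ and $w(p+1)\cdots w(2p)$. Let
\[
Z=\{i\in[n-1]:p\mid i\}\cup\{2p+2\},\qquad F=[2p+3,n-1]\setminus Z .
\]
Let $h$ be \emph{any} function of $\Des\cap F$ with values $\pm1$, and define
\[
\st_h=\bigl(\{a_1,a_2\},\ \sgn(a_1-a_2)\,\eps_{2p+1}\,h\bigr),
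\]
where $\sgn(0)=0$. Then $\A(\st_h)=\mathcal S+\mathcal N$, where $\mathcal S$ consists of the symmetric functions of $(a_1,a_2)$ and
\[
\mathcal N=\{\theta(a_1,a_2)\,\eps_{2p+1}\,h:\ \theta\text{ is antisymmetric}\}.
\]

\begin{lem}\label{lem:short}
Let $u_1,\dots,u_r$ be words of lengths $n_1,\dots,n_r\le p$ with total length $n$, and put $\nu=n_1!\cdots n_r!$.
\begin{enumerate}
\item[(i)] If $\varphi\in\mathcal N$, then $\varphi[u_1,\dots,u_r]=0$.
\item[(ii)] If $s$ is a function of $(a_1,a_2)$, then $\nu\cdot s[u_1,\dots,u_r]$ depends only on $s$ and on the multiset of residues of those $u_j$ that have length $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda\otimes\mu$ for the function $\lambda(a_1)\mu(a_2)$. We use one observation repeatedly. Group the shuffles according to the letters that stand outside a window of $p$ consecutive places. Within a group, the word in the window ranges over all shuffles of certain factors of the given words. By Lemma~\ref{lem:kly}, a balanced function of the window sums to zero over the group unless the window is filled from a single word. As no word is longer than $p$, the window must then be that whole word.

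(i) By linearity we may take $\theta=\lambda\otimes\mu-\mu\otimes\lambda$ with $\lambda$ balanced. Fix the last $n-2p$ letters of the shuffle, which fixes $\eps_{2p+1}h$. The first $2p$ letters range over $\Sh(v_1,\dots,v_r)$ for certain prefixes $v_j$ of the $u_j$. Apply the observation to the first window for $\lambda\otimes\mu$ and to the second window for $\mu\otimes\lambda$. Both functions have the sum
\[
\sum_{j\,:\,|v_j|=p}\lambda(v_j)\,\mu[v_1,\dots,v_{j-1},v_{j+1},\dots,v_r],
\]
so $\theta$ sums to zero.

(ii) The functions of $(a_1,a_2)$ are spanned by $1\otimes1$, $\lambda\otimes1$, $1\otimes\lambda$, and $\lambda\otimes\mu$, with $\lambda$ and $\mu$ balanced. Apply the observation to each balanced factor and count the shuffles of the words that remain. We obtain
\begin{equation}\label{eq:three}
\nu\cdot s[u_1,\dots,u_r]=
\begin{cases}
n!&\text{if }s=1\otimes1,\\[2pt]
(n-p)!\,p!\,\sum_j\lambda(u_j)&\text{if }s=\lambda\otimes1\text{ or }1\otimes\lambda,\\[2pt]
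(n-2p)!\,p!^2\sum_{j\ne k}\lambda(u_j)\mu(u_k)&\text{if }s=\lambda\otimes\mu,
\end{cases}
\end{equation}
where $j$ and $k$ index the words of length $p$.
\end{proof}

\begin{thm}\label{thm:sth}
For every $h$, the statistic $\st_h$ induces an algebra on $\symn$ and on $\hypn$.
\end{thm}

\begin{proof}
We begin with $\symn$. No function in $\A(\st_h)$ depends on the descents in $Z$, so each is a combination of the $x_I$ with $I\supseteq Z$. Cutting at such a set $I$ gives words of length at most $p$. Lemmas~\ref{lem:shuffle} and~\ref{lem:short}(i) therefore show that $\mathcal N*\A(\st_h)=0$.

Next let $s\in\mathcal S$. Every element of $\mathcal N$ is a combination of the functions
\[
\eps_{2p+1}\,x_I=2x_{I\setminus\{2p+1\}}-x_I,\qquad I\supseteq Z\cup\{2p+1\}.
\]
Since $2p$ and $2p+2$ lie in $I$, removing the cut at $2p+1$ joins two words of length one. This doubles $\nu$ and, because $p\ne2$, does not change the words of length $p$. By Lemma~\ref{lem:short}(ii) we have $2\,s*x_{I\setminus\{2p+1\}}=s*x_I$. Hence $\mathcal S*\mathcal N=0$.

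Finally let $s,g\in\mathcal S$. Write $g=\sum c(I_1,I_2)\,x_I$, where $I_1,I_2\subseteq[p-1]$ and
\[
I=I_1\cup\{p\}\cup(p+I_2)\cup[2p,n-1].
\]
The symmetry of $g$ gives $c(I_1,I_2)=c(I_2,I_1)$. By Lemma~\ref{lem:short}(ii), $s*x_I$ is a function of $(a_1,a_2)$, and exchanging $I_1$ with $I_2$ exchanges its two arguments. So $s*g\in\mathcal S$. This completes the proof for $\symn$.

On $\hypn$ the statistic ignores position $0$, so we use the same sets $I$ with $0$ adjoined. The condition $\Des(\tau)\subseteq I$ now says that $\tau$ increases between consecutive cuts, and in each block its negative entries come first. Lemma~\ref{lem:shuffle} is replaced by
\[
(f*x_I)(\pi)=\sum f[\overline{u_1'},u_1'',\dots,\overline{u_r'},u_r''].
\]
The sum is over all factorizations $u_j=u_j'u_j''$, and the bar reverses a word and negates its letters. Lemma~\ref{lem:short}(i) applies to each term.

A word of length $p$ in this sum is either some $u_j$ or $\overline{u_j}$, and $a(\overline{u_j})\equiv-a(u_j)\pmod p$. Also $\sum_k1/(k!\,(n_j-k)!)=2^{n_j}/n_j!$. So $\nu\cdot(s*x_I)(\pi)$ is given by \eqref{eq:three}, with two changes. The three lines are multiplied by $2^n$, $2^{n-p}$, and $2^{n-2p}$ respectively, and each balanced function is summed over the two words $u_j$ and $\overline{u_j}$. The conclusion of Lemma~\ref{lem:short}(ii) thus holds for $s*x_I$, and the three steps above apply unchanged.
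\end{proof}

\section{Counting the algebras}\label{sec:count}

\begin{thm}\label{thm:count}
Let $a(W)$ be the number of descent statistics on $W$ that induce algebras. If $W$ is $\symn$ or $\hypn$ and $n\ge64$, then
\[
n-5\sqrt n\le\log_2\log_2a(W)\le n+\log_2n .
\]
\end{thm}

\begin{proof}
There are at most $2^n$ descent sets, so there are at most $(2^n)^{2^n}$ descent statistics. This gives the upper bound.

By Bertrand's postulate there is a prime $p$ with $\sqrt n\le p\le2\sqrt n$. It is odd and satisfies $2p+2<n$, and
\[
|F|\ge n-2p-3-n/p\ge n-\tfrac92\sqrt n-3 .
\]
Fix the descents outside $F$ so that $a_1\ne a_2$, and let the descents in $F$ vary. On these descent sets the classes of $\st_h$ are the level sets of $h$. So $\st_h$ determines $h$ up to sign, and Theorem~\ref{thm:sth} gives $a(W)\ge2^{2^{|F|}-1}$. Hence $\log_2\log_2a(W)\ge|F|-1\ge n-5\sqrt n$.
\end{proof}

\chapter{Rigidity}\label{ch:few}

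Classical statistics such as $(\des,\maj)$ and the flag descent number determine the descent number, so the spaces they span contain the Eulerian algebra. In this chapter we show that a statistic of this kind which induces an algebra cannot retain a little information about where descents occur without retaining a great deal.

In Section~\ref{sec:linear} we show that the linear combinations of the $\eps_i$ form a right ideal of Solomon's algebra, and we determine which of them lie in a given algebra $\A(\st)$. Sections~\ref{sec:A} and~\ref{sec:B} apply this to $\symn$ and $\hypn$. Section~\ref{sec:weights} treats weighted descent numbers.

\section{Linear functions of the descent set}\label{sec:linear}

Put $N=n-1$, and let $W'$ be $\mathfrak S_N$ or $\mathfrak B_N$ according as $W$ is $\symn$ or $\hypn$. For $w\in\Q^P$, let $L_w=\sum_iw(i)\eps_i$. For $\tau'\in W'$ and $i\in P$, define
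\[
D_i(\tau')=\{j: j\in\Des(\tau'),\ j<i\}\cup\{j+1: j\in\Des(\tau'),\ j\ge i\}.
\]
Thus $D_i(\tau')$ is the descent pattern of $\tau'$ with an ascent inserted at position $i$. If $g$ depends only on the descent set, we also write $g(S)$ for its value on the descent set $S$.

\begin{lem}\label{lem:T}
If $g$ depends only on the descent set, then $L_w*g=L_{T_gw}$, where
\[
(T_gw)(i)=\sum_{\tau'\in W'}w(|\tau'(i)|)\,\Bigl(g\bigl(D_i(\tau')\bigr)-g\bigl(D_i(\tau')\cup\{i\}\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
We have $(\eps_m*g)(\pi)=\sum_\tau\eps_m(\pi\tau^{-1})g(\tau)$. Let $s_m$ be the Coxeter generator that exchanges $\pm m$ with $\pm(m+1)$ if $m\ge1$, and exchanges $1$ with $-1$ if $m=0$. Replacing $\tau$ by $s_m\tau$ negates $\eps_m(\pi\tau^{-1})$. So these two terms cancel unless their descent sets differ.

Let $m\ge1$. The descent sets differ exactly when one member $\tau$ of the pair has
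\[
(\tau(i),\tau(i+1))=(m,m+1)\quad\text{or}\quad(-m-1,-m)
\]
for some $i\ge1$. In that case $\Des(s_m\tau)=\Des(\tau)\cup\{i\}$ and $\eps_m(\pi\tau^{-1})=\eps_i(\pi)$. Delete the letter $\pm(m+1)$ and standardize. This is a bijection from these $\tau$ to the $\tau'\in W'$ with $|\tau'(i)|=m$, and $\Des(\tau)=D_i(\tau')$.

Let $m=0$. The descent sets differ exactly when one member has $\tau(1)=1$. The same statements then hold with $i=0$, where $\tau'$ is obtained by deleting the first letter and standardizing. Summing over $m$ proves the formula.
\end{proof}

For the rest of the chapter, $\st$ is a descent statistic that refines $\des$ and induces an algebra $\A$. Call two positions $i$ and $j$ equivalent if $\st$ takes the same value on the descent sets $\{i\}$ and $\{j\}$. We call the equivalence classes \emph{cells}. Define
\[
V=\{w\in\Q^P:L_w\in\A\}.
\]
Since $\st$ refines $\des$, the constant vector $\one$ lies in $V$. By Lemma~\ref{lem:T}, we have $T_gV\subseteq V$ for all $g\in\A$.

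Let $c_j>0$ be the number of $\tau'\in W'$ with $\Des(\tau')\subseteq\{j\}$. For the symmetric group, $c_j=\binom Nj$.

\begin{lem}\label{lem:cells}
The space $V$ consists of all vectors that are constant on cells. Moreover, for each $z\in V$ there is a vector $z^\dagger\in V$ such that
\begin{equation}\label{eq:dagger}
z^\dagger(i+1)-z^\dagger(i)=c_i\,\bigl(z(i)-z(i+1)\bigr)\qquad\text{whenever }i,i+1\in P.
\end{equation}
\end{lem}

\begin{proof}
Let $C$ be the space of vectors that are constant on cells. Since $L_w(\{j\})=\sum_iw(i)-2w(j)$, we have $V\subseteq C$.

Let $z\in C$. The function $g=\sum_jz(j)x_{\{j\}}$ vanishes on descent sets with two or more elements and takes the value $z(j)$ on $\{j\}$. As $\st$ refines $\des$, it follows that $g\in\A$. Hence $z^\dagger=T_g\one$ lies in $V$. By Lemma~\ref{lem:T},
\[
z^\dagger(i)=\sum_{j<i}z(j)\,c_j+\sum_{j>i}z(j)\,c_{j-1},
\]
which gives \eqref{eq:dagger}. In particular $z^\dagger$ is constant if and only if $z$ is constant. So $z\mapsto z^\dagger$ induces an injection $C/\Q\one\to V/\Q\one$, and therefore $V=C$.
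\end{proof}

For $U\subseteq P$, let $\one_U$ be the indicator vector of $U$. Let $y_U=x_{P\setminus U}$ be the indicator function of having no descent in $U$, and put $T_U=T_{y_U}$. If $U$ is a union of cells, then $\sum_{i\in U}\eps_i\in\A$ by Lemma~\ref{lem:cells}. Since $y_U$ is a function of this sum, $y_U\in\A$. This gives our main tool:
\begin{equation}\label{eq:tool}
\text{if $U$ is a union of cells and $w\in V$, then $T_Uw$ is constant on cells.}
\end{equation}

To use \eqref{eq:tool} we need a formula for $T_U$. A \emph{run} of $U$ is a maximal interval contained in $U$.

\begin{lem}\label{lem:runs}
The vector $T_Uw$ vanishes outside $U$. There is a constant $\kappa>0$, depending only on $W$ and $U$, with the following properties.
\begin{enumerate}
\item[(i)] On a run $[b+1,b+\ell]$ that does not contain $0$,
\[
(T_Uw)(b+r)=\kappa\,(\ell+1)\,\E\,w(|X_r|)\qquad(1\le r\le\ell).
\]
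Here $X_1<\dots<X_\ell$ lists a uniformly random $\ell$-subset of $[N]$. For $\hypn$, its elements receive independent uniform signs before they are sorted.
\item[(ii)] On a run $[0,\ell]$,
\[
(T_Uw)(r)=2\kappa\,(\ell+1)\,\E\,w(X_r)\qquad(0\le r\le\ell).
\]
Here $X_0=0$, and $X_1<\dots<X_\ell$ lists a uniformly random $\ell$-subset of $[N]$, without signs.
\end{enumerate}
\end{lem}

\begin{proof}
If $i\notin U$, every term in Lemma~\ref{lem:T} is zero. If $i\in U$, then $(T_Uw)(i)$ is the sum of $w(|\tau'(i)|)$ over the $\tau'$ with $D_i(\tau')\cap U=\varnothing$.

Different runs impose conditions on disjoint blocks of letters. For a uniformly random element of $W$ these conditions are independent. Their probabilities are $1/(\ell+1)!$ in case (i) and $1/(2^{\ell+1}(\ell+1)!)$ in case (ii). Let $\kappa$ be $|W'|$ times the product of these probabilities.

The conditions on $\tau'$ are the same, except that the block belonging to the run through $i$ is one letter shorter. So the number of admissible $\tau'$ is $\kappa(\ell+1)$ in case (i) and $2\kappa(\ell+1)$ in case (ii). The $\ell$ letters of the shortened block are increasing, and in case (ii) positive. Every such choice of letters occurs equally often.
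\end{proof}

\section{The symmetric group}\label{sec:A}

Let $W=\symn$, so that $P=[N]$. The \emph{reversal} of $S\subseteq P$ is $S^*=\{n-i:i\in S\}$. Conjugation by $n\cdots21$ is an automorphism of Solomon's algebra that reverses descent sets. Its fixed subalgebra is induced by the statistic $\{\Des,\Des^*\}$, which we call the \emph{descent set up to reversal}.

We first determine the cells.

\begin{lem}\label{lem:end}
If there are at least two cells, then the cell $K$ containing $1$ is $\{1\}$ or $\{1,N\}$.
\end{lem}

\begin{proof}
Suppose that one run of $K$ ends at $a$ and the next begins at $b+1$. Take $z=\one_K$ in \eqref{eq:dagger}. Since $z^\dagger$ is constant on $K$,
\[
0=z^\dagger(b+1)-z^\dagger(a)=\binom Na-\binom Nb .
\]
So $b=N-a$, and the gap $[a+1,b]$ is equal to its reversal. There is at most one such gap. By \eqref{eq:tool} applied to $T_K\one$, all runs of $K$ have the same length. Thus either $K=[1,a]$ with $a<N$, or
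\[
K=[1,a]\cup[N-a+1,N]\quad\text{with }2a<N.
\]
We must show that $a=1$.

Suppose that $K=[1,a]$ and $a\ge2$. The values of $T_K\one_K$ at $a-1$ and $a$ differ by a positive multiple of $\Pr(X_{a-1}\le a<X_a)$. This probability is positive, contrary to \eqref{eq:tool}.

Suppose that $K$ has two runs and $a\ge3$. The values of $T_K\one_K$ at $1$ and $2$ differ by a positive multiple of
\[
\Pr(X_1\le a<X_2)-\Pr(X_1\le N-a<X_2)=\frac{a\binom{N-a}{a-1}-(N-a)\,a}{\binom Na}.
\]
This is positive because $2\le a-1\le N-a-2$, which is again a contradiction.

It remains to exclude $K=\{1,2,N-1,N\}$ with $N\ge5$. Take $g=\sum_jx_{\{j\}}\in\A$. For $A\subseteq[N]$, let $\tau_A$ list $A$ in increasing order and then its complement in increasing order. By Lemma~\ref{lem:T}, $(T_g\one_K)(i)$ counts the nonempty proper subsets $A$ with $\tau_A(i)\in K$. For $i=1$ and $i=2$, including the two trivial subsets adds $2$ to the count. Sorting the subsets by their least element gives
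\[
(T_g\one_K)(1)+2=2^{N-1}+2^{N-2}+2+1+1,
\]
where the last term is for $A=\varnothing$. Sorting them by their second least element gives
\[
(T_g\one_K)(2)+2=2^{N-2}+2(N-2)+(N-1)+(N+1),
\]
where the last term is for $|A|\le1$. The difference is $2^{N-1}-4N+8>0$. But $T_g\one_K\in V$ must be constant on $K$.
\end{proof}

\begin{lem}\label{lem:allcells}
If there are at least two cells, then either all cells are singletons, or the cells are the sets $\{i,n-i\}$.
\end{lem}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:end}, and let $U=P\setminus K$. This is a single run, and position $i$ corresponds to $r=i-1$ in Lemma~\ref{lem:runs}.

If $K=\{1\}$, the possible values of $X_{i-1}$ are $i-1$ and $i$. So for $m<N$ the vector $T_U\one_{\{m\}}$ is positive at $m+1$ and zero beyond it. By \eqref{eq:tool} and induction on $m$, all cells are singletons.

If $K=\{1,N\}$, the possible values of $X_{i-1}$ are $i-1$, $i$, and $i+1$. So for $m+1\le n/2$ the vector $T_U\one_{\{m,n-m\}}$ is positive at $m+1$ and $n-m-1$, and zero strictly between them. By induction, every set $\{i,n-i\}$ is a union of cells.

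Suppose in this second case that $\{i\}$ is a cell for some $i<n/2$, and take the least such $i$. Then $i\ge2$, and $U'=\{i-1,i,n-i+1\}$ is a union of cells with runs of lengths $2$ and $1$. So $T_{U'}\one$ takes different values at $i-1$ and $n-i+1$. Hence $\{i-1\}$ is a cell, contrary to the choice of $i$.
\end{proof}

\begin{thm}\label{thm:A}
Let $\st$ be a descent statistic on $\symn$ that refines $\des$ and is not constant on the permutations with one descent. Then $\st$ induces an algebra if and only if it is the descent set or the descent set up to reversal.
\end{thm}

\begin{proof}
We have seen that both statistics induce algebras. Conversely, suppose that $\st$ induces an algebra $\A$. If all cells are singletons, then every $\eps_i$ lies in $\A$ by Lemma~\ref{lem:cells}, and $\st$ is the descent set. By Lemma~\ref{lem:allcells} we may therefore assume that the cells are the sets $\{i,n-i\}$. Then $\eps_i+\eps_{n-i}\in\A$ for all $i$.

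Put $\langle a,b\rangle=\eps_a\eps_b+\eps_{n-a}\eps_{n-b}$. Since $\A$ is closed under pointwise products,
\begin{equation}\label{eq:brackets}
\langle a,b\rangle+\langle n-a,b\rangle\in\A\qquad\text{and}\qquad\langle a,n-a\rangle\in\A .
\end{equation}
We claim that $\langle i,j\rangle\in\A$ whenever $i<j<n/2$. Such a pair exists only if $n\ge5$.

Let $U=[i,j-1]\cup[n-j+1,n-i]$. The algebra $\A$ contains
\[
f=\eps_1\eps_{n-1}\qquad\text{and}\qquad g=\tfrac12(2+\eps_j+\eps_{n-j})\,y_U=y_{U\cup\{j\}}+y_{U\cup\{n-j\}} .
\]
We compute $f*y_{U\cup\{j\}}$ by Lemma~\ref{lem:shuffle}. Two of the words to be shuffled have more than one letter. One has $j-i+2$ letters and carries the positions $[i,j]$. The other has $j-i+1$ letters and carries the positions $[n-j+1,n-i]$.

Shuffles whose first two letters come from different words cancel in pairs, by exchanging those letters. The same is true for the last two letters. In a surviving shuffle, $f$ is the sign at the first position of one word times the sign at the last position of one word. A single word can supply both ends only if it has at least four letters. Hence
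\[
f*y_{U\cup\{j\}}=\alpha\,\eps_i\eps_j+\beta\,\eps_i\eps_{n-i}+\beta\,\eps_{n-j+1}\eps_j+\alpha'\,\eps_{n-j+1}\eps_{n-i},
\]
where the coefficients count shuffles of the remaining $n-4$ letters. Here $\beta>0$. If $j=i+1$ then $\alpha=\alpha'=0$, and if $j>i+1$ then $\alpha>0$. Adding the mirror image of this computation gives
\[
f*g=\alpha\langle i,j\rangle+\beta\langle i,n-i\rangle+\beta\langle n-j+1,j\rangle+\alpha'\langle i,j-1\rangle\in\A .
\]
For $j=i+1$, this and \eqref{eq:brackets} show that $\langle n-i,j\rangle$ and $\langle i,j\rangle$ lie in $\A$. For $j>i+1$, the last three terms lie in $\A$ by \eqref{eq:brackets} and induction on $j-i$. The claim follows.

Let $\delta_i=\eps_i-\eps_{n-i}$ for $i<n/2$. By the claim and \eqref{eq:brackets}, all the products $\delta_i\delta_j=\langle i,j\rangle-\langle n-i,j\rangle$ lie in $\A$. So $\st$ determines the vector $(\delta_i)$ up to sign. It also determines the sums $\eps_i+\eps_{n-i}$. Hence it determines the descent set up to reversal.

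Finally, suppose that a single descent set $S$ forms a class of $\st$, and let $g$ be its indicator function. By Lemma~\ref{lem:T}, $(T_g\one)(i)$ is negative for $i\in S$ and positive for $i\notin S$. This vector is constant on cells, so $S=S^*$. Therefore $\st$ never separates a set from its reversal.
\end{proof}

\section{The hyperoctahedral group}\label{sec:B}

Let $W=\hypn$, so that $P=[0,N]$. The flag descent number is $\fdes(\pi)=2\des(\pi)-1$ if $0\in\Des(\pi)$, and $\fdes(\pi)=2\des(\pi)$ otherwise. It has the same classes as the pair $(\des,\eps_0)$.

\begin{thm}\label{thm:B}
Let $\st$ be a descent statistic on $\hypn$ that refines $\des$ and induces an algebra.
\begin{enumerate}
\item[(i)] If $\st$ is not constant on the signed permutations with one descent, then $\st$ refines $\fdes$.
\item[(ii)] If $\st$ is not constant on the descent sets $\{1\},\dots,\{n-1\}$, then $\st$ is the descent set.
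\end{enumerate}
\end{thm}

\begin{proof}
We use \eqref{eq:tool} and Lemma~\ref{lem:runs} throughout.

(i) Let $K$ be the cell containing $0$, and let $[0,\ell]$ be its first run. By hypothesis $\ell<N$. We have $(T_K\one_K)(0)=2\kappa(\ell+1)$. If $\ell\ge1$, then $X_\ell$ takes the value $\ell+1\notin K$ with positive probability, so $(T_K\one_K)(\ell)<2\kappa(\ell+1)$. This is impossible, and hence $\ell=0$.

Suppose that $K$ has another run, of length $\ell'$. Comparing the values of $T_K\one$ gives $\ell'+1=2$. On that run $T_K\one_K$ then equals $2\kappa\Pr(|X_1|\in K)$. This is less than $2\kappa$ because $1\notin K$, a contradiction. So $K=\{0\}$. By Lemma~\ref{lem:cells} we have $\eps_0\in\A$, which proves (i).

(ii) Let $1\le i\le N$, and assume that $\{0\},\dots,\{i-1\}$ are cells. Let $K$ be the cell containing $i$, and let $[i,m]$ be its first run. We show that $K=\{i\}$.

Suppose that $K$ has another run, of length $\ell'$. The vector $T_K\one$ gives $\ell'+1=m-i+2$. The vector $T_{[0,i-1]\cup K}\one$ gives $\ell'+1=2(m+1)$. These equations are incompatible, so $K=[i,m]$.

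Suppose that $i<m<N$, and take $U=[0,m]$. The values of $T_U\one_U$ at $m-1$ and $m$ differ by a positive multiple of $\Pr(X_{m-1}\le m<X_m)$. This probability is positive, a contradiction.

Suppose that $i<m=N$. Then $i\ge2$, because $[1,N]$ is not a cell. Take $U=[i-1,N]$, a run of length $\ell\ge3$ that does not contain $0$, and take $w=\one_{\{1\}}\in V$. We have $|X_r|=1$ exactly when $1$ is chosen and precisely $r-1$ of the other chosen letters are negative. Thus
\[
\E\,w(|X_r|)=\frac{\ell}{N}\binom{\ell-1}{r-1}2^{1-\ell}.
\]
The values for $r=\ell-1$ and $r=\ell$ are different, although the corresponding positions $N-1$ and $N$ both lie in $K$. This is again a contradiction.

By induction all cells are singletons. So every $\eps_i$ lies in $\A$, and $\st$ is the descent set.
\end{proof}

\section{Weighted descent numbers}\label{sec:weights}

Give each position $i$ a weight $\omega_i$ in an abelian group, and define
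\[
\st_\omega(\pi)=\Bigl(\des(\pi),\ \sum_{i\in\Des(\pi)}\omega_i\Bigr).
\]
Since the group is arbitrary, this covers sums taken modulo an integer as well as tuples of several weighted sums.

\begin{cor}\label{cor:weights}
\leavevmode
\begin{enumerate}
\item[(i)] On $\symn$ with $n\ge5$, the statistic $\st_\omega$ induces an algebra if and only if it has the same classes as $\des$ or $\Des$.
\item[(ii)] On $\hypn$, the statistic $\st_\omega$ induces an algebra if and only if it has the same classes as $\des$, $\fdes$, or $\Des$.
\end{enumerate}
\end{cor}

\begin{proof}
The listed statistics induce algebras by \cite{Solomon,Loday,BB,Moynihan}. Conversely, suppose that $\st_\omega$ induces an algebra.

(i) If all the weights are equal, then $\st_\omega$ has the same classes as $\des$. Otherwise Theorem~\ref{thm:A} applies, and we must exclude the descent set up to reversal. In that case $\omega_2=\omega_{n-2}$, so $\{1,2\}$ and $\{1,n-2\}$ would lie in one class. For $n\ge5$ these sets are distinct and are not reversals of each other.

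(ii) If $\omega_1,\dots,\omega_{n-1}$ are not all equal, apply Theorem~\ref{thm:B}(ii). If they are all equal, then $\st_\omega$ has the same classes as $\des$ or $\fdes$, according as $\omega_0$ does or does not share their common value.
\end{proof}

\begin{ex}
The sets $\{1,4\}$ and $\{2,3\}$ have the same size and the same sum. So $(\des,\maj)$ fails to induce an algebra on $\symn$ for every $n\ge5$. The same is true of $(\des,\maj\bmod k)$ for every $k\ge2$.
\end{ex}

\backmatter

\end{document}
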